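\documentclass[letterpaper,reqno,11pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\p}{\mathbf{p}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Poi}{Poi}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{remarks}{Remarks}

\title{On the rank of a random simplicial complex\\ in a symmetric matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a random $k$-dimensional complex evolves in the same way in all permutation-invariant matroids on $k$-faces. Its asymptotic rank, the threshold at which it becomes dependent, the density of its closure and the exact moment at which it becomes spanning are all given by Hall's condition, and depend only on the leading term of the rank of the complete complex. This covers volume rigidity, skeletal rigidity and exterior algebraic shifting, and contains the known phase transitions for homology and graph rigidity. For $k$-volume rigidity in $\RR^d$ we prove an exact result: the rank formula conjectured by Lew, Nevo, Peled and Raz, although false for some complexes, holds with high probability at every density.
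\end{abstract}

\section{Introduction}

Fix $k\ge1$. By a \emph{face} we mean a $(k+1)$-subset of $\mathbb N$, and $K(U)$ denotes the set of faces contained in $U$. We identify a $k$-dimensional complex with its set of faces. The Linial--Meshulam complex $Y\sim Y_k(n,p)$ contains each face of $K([n])$ independently with probability $p$ \cite{LM}. An event holds \emph{a.a.s.} if its probability tends to $1$ as $n\to\infty$. The following notion goes back to Kalai \cite{Kalai}.

\begin{defn}
A \emph{symmetric matroid} is a matroid $\M$ on the set of all faces, with finite circuits, that is invariant under the permutations of $\mathbb N$. We exclude the trivial cases in which $\M$ is free or has finite rank. We say that $\M$ has \emph{type} $(j,d)$ if
\[
\rank K([n])=d\binom nj+O(n^{j-1}).
\]
\end{defn}

Every symmetric matroid has a type, with integers $1\le j\le k$ and $d\ge1$ (Lemma~\ref{lem:structure}).

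Our guiding example is the \emph{volume rigidity matroid} $\M_{k,d}$. Place the vertices at generic points $\p(v)\in\RR^d$, and represent each face by the gradient of its squared $k$-volume. Lew, Nevo, Peled and Raz \cite[Theorem 2]{LNPR} proved that $\rank K([n])=dn-\binom{d+1}2$ for $k<d$ and $n\ge d+2$, so $\M_{k,d}$ has type $(1,d)$. A complex on $n$ vertices attaining this rank is \emph{$k$-volume rigid}. Let $h_d(X)$ be the largest number of faces of $X$ that can be matched to distinct edges contained in them, so that these edges are independent in the generic $d$-rigidity matroid of graphs. They conjectured \cite[Conjecture 9]{LNPR} that for $k<d$ the rank in $\M_{k,d}$ is always
\begin{equation}\label{eq:conj}
\rank X=h_d(X).
\end{equation}

We show that for random complexes a condition of Hall type governs every symmetric matroid. Given the type $(j,d)$, call the $j$-subsets of $[n]$ \emph{nodes}, and put
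\[
N=\binom nj,\qquad m=\binom{k+1}j,\qquad a=k+1-j,\qquad D=\binom{n-j}{a}.
\]
There are $N$ nodes, each face contains $m$ of them, and each node lies in $D$ faces. Let $\nu(Y)$ be the largest number of faces of $Y$ that can each be assigned to one of their nodes, with no node used more than $d$ times. Write $Q_t(\lambda)=\PP(\Poi(\lambda)\ge t)$ and
\[
\delta(c)=\max_{\lambda\ge0}\Big(\frac cm\,Q_d(\lambda)^m-d\,Q_{d+1}(\lambda)\Big),
\qquad c^*=c^*_{m,d}=\sup\{c:\delta(c)=0\}.
\]
The constant $c^*$ is the critical average degree for $d$-orientability of random $m$-uniform hypergraphs \cite{Lelarge}. Let $q(c)=Q_d(\lambda_c)$, where $\lambda_c$ is the largest root of $\lambda=cQ_d(\lambda)^{m-1}$. Finally, let $\cl(Y)$ be the closure of $Y$ in $K([n])$, and let $\varphi(Y)=|\cl(Y)|/\binom n{k+1}$ be its density.

Our main results are the following three theorems.

\begin{thm}\label{thm:phase}
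Let $\M$ be a symmetric matroid of type $(j,d)$, and let $Y\sim Y_k(n,p)$ with $pD\to c\in(0,\infty)$. Then a.a.s.:
\begin{enumerate}[label=(\alph*)]
\item $\rank Y=\nu(Y)+o(N)=\big(\frac cm-\delta(c)+o(1)\big)N$.
\item If $c<c^*$, then $\varphi(Y)=o(1)$. If also $(j,d)\ne(k,1)$, then $Y$ is independent.
\item If $c>c^*$, then $Y$ is dependent and $\varphi(Y)=q(c)^m+o(1)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:hit}
Let $\M$ be a symmetric matroid of type $(j,d)$, and add the faces of $K([n])$ one at a time in uniformly random order. A.a.s., the complex first spans $K([n])$ exactly when every node first lies in at least $d$ of its faces.
\end{thm}

\begin{thm}\label{thm:volume}
Let $2\le k\le d-1$, let $p=p(n)$ be arbitrary, and let $Y\sim Y_k(n,p)$. Then a.a.s.\ $Y$ satisfies \eqref{eq:conj}. More precisely, a.a.s.\ either $Y$ is independent in $\M_{k,d}$, or there is a set $Z$ of $\Omega(n)$ vertices that induces a $k$-volume rigid subcomplex and satisfies
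\begin{equation}\label{eq:exact}
\rank Y=d|Z|-\binom{d+1}2+|Y\setminus K(Z)|.
\end{equation}
\end{thm}

For instance, the areas of random triangles on $n$ generic points in $\RR^3$ remain independent until there are about $2.992\,n$ triangles. A giant rigid subcomplex then appears, and the whole complex becomes rigid when every vertex lies in three triangles.

The proof of Theorem~\ref{thm:phase} has two parts. First, symmetry alone forces any $d$ faces that meet only in a node to be independent of all faces missing that node. Second, we delete random nodes while adding random faces, at rates that keep the average degree fixed. By the first part, the derivative of the expected nullity along this path is bounded by the deficiency in Hall's condition. For Theorem~\ref{thm:hit} we describe the closed sets of density $1-o(1)$. For Theorem~\ref{thm:volume} we combine this description with a geometric lemma.

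\begin{remarks}\,
\begin{enumerate}[leftmargin=*]
\item Theorem~\ref{thm:phase} was known for particular linear matroids. Linial and Peled \cite{LP} treated real homology, of type $(k,1)$. Recently Peled \cite{Peled} treated generic $d$-rigidity of graphs, and asked about the cofactor and hyperconnectivity matroids, which are covered here. Both proofs use spectral measures of real matrices. Vertex--face incidence matrices, of type $(1,1)$, are treated in the work on XORSAT and sparse random matrices \cite{PS,CEGHR}. Our interpolation is in the spirit of the Aizenman--Sims--Starr scheme \cite{ASS} used in \cite{CEGHR}, but needs no representation of $\M$.

\item Theorem~\ref{thm:hit} was known for homology \cite{LuP,NP} and for graph rigidity \cite{LNPR23}. The strategy of first showing that the closure is dense comes from these papers and from \cite{HKP}.

\item The matroid $\M_{d,d}$ has type $(1,d)$ by \cite{LubP}. Lee's skeletal rigidity matrix \cite{Lee}, for generic points in $\RR^d$ with $d\ge k$, has type $(k,d-k+1)$. Indeed, its block at a $k$-set has rank at most $d-k+1$, and any $d-k+1$ faces through that set are independent in this block.

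\item Over any field, the number of faces of the exterior algebraic shift of $Y$ that meet $[t]$ is the rank of $Y$ under $t$ generically weighted boundary maps (see \cite{Shifting}). This is a symmetric matroid of type $(k,t)$. Hence, for $t\ge2$, the face $\{t+1,\dots,t+k+1\}$ enters the shifted complex at $np=c^*_{k+1,t}$.

\item The exception in Theorem~\ref{thm:phase}(b) is needed. For homology the boundary of a $(k+1)$-simplex is a circuit, and it appears with probability bounded away from zero.
\end{enumerate}
\end{remarks}

Section~\ref{sec:prelim} develops the structure of symmetric matroids and collects the probabilistic estimates. The three theorems are proved in Section~\ref{sec:main}. In Section~\ref{sec:discussion} we show that \eqref{eq:conj} can fail for non-random complexes, and we state a conjecture.

\section{Preliminary results}\label{sec:prelim}

\subsection{Sunflowers}

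Write $\rank(S\mid T)=\rank(S\cup T)-\rank T$, and call $S$ \emph{independent over} $T$ if this equals $|S|$. Let $W-\tau$ be the set of faces of $W$ that do not contain $\tau$. For disjoint vertex sets $A$ and $\alpha$, let $F_A(\alpha)$ be the set of faces $\alpha\cup\beta$ with $\beta\subset A$. A \emph{$t$-sunflower at $\tau$} is a set of $t$ faces containing $\tau$, any two of which intersect exactly in $\tau$.

\begin{lem}\label{lem:structure}
For every symmetric matroid there are integers $1\le j\le k$, $d\ge1$ and $n_0>k$ such that the following hold for all finite $A$ with $|A|\ge n_0$ and all $j$-sets $\tau$.
\begin{enumerate}[label=(\roman*)]
\item Every face $\sigma$ is spanned by the sets $F_A(\alpha)$ with $\alpha\subset\sigma\setminus A$ and $|\alpha|\le j$.
\item If $\tau\subset A$, then $\rank(K(A)\mid K(A)-\tau)=d$.
\item A sunflower at $\tau$ with at most $d$ faces is independent over any finite set of faces not containing $\tau$.
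\item $\rank K([n])=d\binom nj+O(n^{j-1})$. If $W\subset K([n])$ covers $v$ nodes, then $\rank W\le dv+O(n^{j-1})$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $j$ be the largest integer such that, for a $j$-subset $\tau$ of a face $\sigma$, the faces not containing $\tau$ do not span $\sigma$. By symmetry the choice of $\tau\subset\sigma$ is irrelevant. The value $0$ qualifies since $\M$ has no loops, and $j\le k$ since $\M$ is not free.

By maximality, finiteness of circuits and symmetry, there is $n_0>k$ such that $K(U)-\pi$ spans $\sigma$ whenever $\pi\subset\sigma\subset U$, $|\pi|=j+1$ and $|U|\ge n_0$. If $|\sigma\setminus A|>j$, apply this with $U=A\cup\sigma$ and $\pi\subset\sigma\setminus A$. Each face $\sigma'$ of $K(U)-\pi$ has $\sigma'\setminus A\subsetneq\sigma\setminus A$, so (i) follows by induction. Since $\M$ has infinite rank, (i) gives $j\ge1$.

Let $A$ be disjoint from $\tau$, and let $U\supset A\cup\tau$ be finite. By (i),
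\[
\rank(K(U)\mid K(U)-\tau)=\rank(F_A(\tau)\mid K(U)-\tau).
\]
The left side depends only on $|U|$, and the right side is non-increasing in $U$. So both equal a constant $d$ for large $U$, and $d\ge1$ by the choice of $j$. Increasing $n_0$ gives (ii).

Now contract all faces not containing $\tau$. The resulting matroid has rank $d$, and is spanned by $F_A(\tau)$ for every $A$ disjoint from $\tau$ with $|A|\ge n_0$. Let $S$ be a largest sunflower at $\tau$ that is independent in it, and choose $A$ disjoint from the faces of $S$. Each face of $F_A(\tau)$ extends $S$ to a larger sunflower, and hence is spanned by $S$. So $|S|=d$, and (iii) follows by symmetry.

For (iv), take $A=[n_0]$, and let $B$ consist of the $O(n^{j-1})$ faces of $K([n])$ with fewer than $j$ vertices outside $A$. For a node $\tau$ disjoint from $A$, the set $F_A(\tau)$ has rank at most $d$ over $B$, by (ii). By the last paragraph it has rank at least $d$ over the union of $B$ and all other sets $F_A(\tau')$. Both claims now follow from (i).
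\end{proof}

When $j=1$, parts (ii) and (iii) give the following \emph{vertex addition rule}: if $|A|\ge n_0$ and $x\notin A$, then $K(A)$ and any $d$-sunflower at $x$ inside $A\cup\{x\}$ together span $K(A\cup\{x\})$.

\begin{lem}\label{lem:sunflower}
Suppose $pD\to\infty$, and let $F$ be a set of $(1-o(1))D$ faces containing a node $\tau$. The probability that $Y\cap F$ contains no $d$-sunflower at $\tau$ is at most $e^{-(1-o(1))pD}$.
\end{lem}

\begin{proof}
In that event a maximal sunflower in $Y\cap F$ has $i<d$ faces, and the $(1-o(1))D$ faces of $F$ that would extend it are absent. This has probability at most $\sum_{i<d}(pD)^ie^{-(1-o(1))pD}$.
\end{proof}

\subsection{Dense closed sets}

For $X\subset K([n])$ and $\alpha\subset[n]$, let $\mu_X(\alpha)$ be the fraction of the faces containing $\alpha$ that are not in $X$.

\begin{lem}\label{lem:closed}
Let $X\subset K([n])$ be closed, and suppose that $\mu_X(\alpha)\le\varepsilon=o(1)$ whenever $|\alpha|<j$. For large $n$ there is a set $Z$ of nodes such that:
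\begin{enumerate}[label=(\alph*)]
\item every $(j-1)$-set lies in at most $\sqrt\varepsilon\,n$ nodes outside $Z$;
\item every face whose nodes all lie in $Z$ belongs to $X$;
\item if $X$ contains a $d$-sunflower at $\tau$ whose other nodes all lie in $Z$, then $\tau\in Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\mu=\mu_X$ and let $Z=\{\tau:\mu(\tau)\le\sqrt\varepsilon\}$. Markov's inequality gives (a). If $U$ has bounded size and $A$ is a random $n_0$-subset of $[n]\setminus U$, then
\begin{equation}\label{eq:anchor}
\PP(F_A(\alpha)\not\subset X)=O(\mu(\alpha))\qquad\text{for }\alpha\subset U,\ |\alpha|\le j.
\end{equation}
Taking $U$ to be the given face, we get (b) from Lemma~\ref{lem:structure}(i).

For (c), let $U$ be the vertex set of the sunflower $S$. Let $R$ be the union of the sets $F_A(\alpha)$ over all $\alpha\ne\tau$ of size at most $j$ that lie in a face of $S$. By Lemma~\ref{lem:structure}, $R\cup F_A(\tau)$ spans $S$, while $\rank(F_A(\tau)\mid R)\le d=\rank(S\mid R)$. Hence $R\cup S$ spans $F_A(\tau)$. By \eqref{eq:anchor}, $R\subset X$ with probability $1-o(1)$, and therefore $\mu(\tau)=o(1)$.

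To improve this bound, choose a random face $\sigma\supset\tau$ and then a random $n_0$-set $A$ disjoint from $\sigma$. Given $\sigma$, we have $F_A(\tau)\subset X$ with probability at least $1/2$, by \eqref{eq:anchor}. If this happens and $\sigma\notin X$, then by Lemma~\ref{lem:structure}(i) some face of $K(A\cup\sigma)-\tau$ is not in $X$. Each of these boundedly many faces is uniformly random given its intersection with $\tau$, which has size less than $j$. So $\mu(\tau)/2=O(\varepsilon)$, and $\tau\in Z$.
\end{proof}

\begin{lem}\label{lem:denseclosure}
If $c=pD\to\infty$, then a.a.s.\ $\max_{|\alpha|<j}\mu_{\cl(Y)}(\alpha)=o(1)$.
\end{lem}

\begin{proof}
We treat the sets of size $i=0,\dots,j-1$ by induction. Couple $Y$ to contain independent $Y',Y''\sim Y_k(n,p/2)$, and fix $Y'$ satisfying the claim for all sizes less than $i$.

Let $|\alpha|=i$. Choose independently a random face $\sigma\supset\alpha$ and a random $n_0$-set $A$ disjoint from $\alpha$. With probability $1-o(1)$ they are disjoint and $K(A\cup\sigma)-\alpha\subset\cl(Y')$. Fix $A$ so that the set $G$ of faces $\sigma$ with this property contains a $1-o(1)$ fraction of the faces through $\alpha$. By Lemma~\ref{lem:structure}(i), $G$ is spanned by $Y'$ and the sets $F_A(\alpha')$ with $\alpha'\supset\alpha$ and $|\alpha'|\le j$. So $\rank(G\mid Y')=O(n^{j-i})$.

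The expected size of $Y''\cap G$ is $\Theta(cn^{j-i})$. Add these faces to $Y'$ in random order. As long as a $c^{-1/2}$ fraction of $G$ is outside the current closure, each step raises the rank with probability at least $c^{-1/2}$. The rank can rise only $O(n^{j-i})$ times. By Chernoff's bound, such a fraction survives to the end with probability $\exp(-\Omega(c^{1/2}n^{j-i}))$. A union bound over $\alpha$ completes the induction.
\end{proof}

\subsection{Orientations}

We may view a set of faces as an $m$-uniform hypergraph on the nodes, and $\nu$ is defined for any such hypergraph. By the defect form of Hall's theorem,
\begin{equation}\label{eq:hall}
\df(Y):=|Y|-\nu(Y)=\max_{W\subset Y}\big(|W|-d\cdot\#\{\text{nodes covered by }W\}\big).
\end{equation}
Let $T(m,c)$ be the rooted $m$-uniform hypertree in which each vertex independently has $\Poi(c)$ child edges.

\begin{thm}[\cite{Lelarge,BLS}]\label{thm:lelarge}
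Let $H_n$ be finite $m$-uniform hypergraphs with average degree tending to $c$ and with local weak limit $T(m,c)$. Then $\nu(H_n)/|V(H_n)|\to c/m-\delta(c)$.
\end{thm}

The value is computed for the uniform random hypergraph in \cite[Theorem 2]{Lelarge}. It depends only on the local limit by \cite{BLS}, since $\nu$ is the matching number of the incidence graph with each vertex repeated $d$ times.

\begin{lem}\label{lem:delta}
For $c>c^*$ the function $\delta$ is differentiable, and $\delta'(c)=q(c)^m/m$.
\end{lem}

\begin{proof}
Write $P_t=\PP(\Poi(\lambda)=t)$. The function maximized in $\delta(c)$ has derivative $P_{d-1}\cdot(cQ_d^{m-1}-\lambda)$. So every maximizer solves $\lambda=cQ_d^{m-1}$, and at such a point the value is $\psi(\lambda)=\lambda Q_d/m-dQ_{d+1}$. We have $\psi(0)=0$ and $m\psi'=Q_d-(m-1)dP_d$, and $P_d/Q_d$ is strictly decreasing. Hence $\psi$ is strictly increasing once it is positive. When $\delta(c)>0$, the unique maximizer is therefore $\lambda_c$, and the envelope theorem applies.
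\end{proof}

\subsection{Small circuits}

Call an $(a+1)$-uniform hypergraph with $t\ge1$ edges \emph{crowded} if its edges cover at most $(a-\frac16)t$ vertices. Suppose that each $(a+1)$-subset of $[n]$ is an edge independently with probability at most $bn^{-a}$. For $t\le n/a$ and $v=\lfloor(a-\frac16)t\rfloor$, the expected number of crowded subhypergraphs with $t$ edges is at most
\begin{equation}\label{eq:crowded}
\binom nv\binom{v^{a+1}}t(bn^{-a})^t\le\big(Cb\,(t/n)^{1/6}\big)^t,\qquad C=C(a).
\end{equation}
For fixed $b$ and a small enough $\gamma>0$, this bound decreases geometrically for $t\le\gamma n$.

The next lemma is an analogue of a result of \cite{ALLM} on cores in the case $j=k$.

\begin{lem}\label{lem:small}
Suppose $(j,d)\ne(k,1)$ and $pD=O(1)$. Then a.a.s.\ every circuit in $Y$ covers $\Omega(N)$ nodes.
\end{lem}

\begin{proof}
Let $h=2$ if $a\ge2$, and $h=3$ if $a=1$. In the latter case $d\ge2$, and any two faces through a node form a sunflower. So by Lemma~\ref{lem:structure}(iii), every node covered by a circuit $W$ lies in at least $h$ of its faces. For a $(j-1)$-set $\alpha$, consider the link $W_\alpha=\{\sigma\setminus\alpha:\alpha\subset\sigma\in W\}$. It is $(a+1)$-uniform with minimum degree at least $h$, and $(a+1)/h\le a-\frac13$. Hence, if $W_\alpha\ne\emptyset$, then it and all its components are crowded.

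Put $L=6j$. Call $\alpha$ \emph{exceptional} if $Y_\alpha$ has a crowded subhypergraph with at most $L$ edges. For some constant $\gamma>0$ the following hold a.a.s.
\begin{enumerate}[label=(\arabic*)]
\item No link $Y_\alpha$ has a crowded subhypergraph with $t$ edges, where $L<t\le\gamma n$.
\item Any $t\le1+(j+1)L$ faces of $Y$ cover at least $at$ vertices.
\item If $j\ge2$, every $(j-2)$-set $\beta$ lies in $O(n^{0.9})$ exceptional sets.
\end{enumerate}
Here (1) follows from \eqref{eq:crowded}, and (2) is a first moment bound. For (3), call the at most $L$ faces that make a set $\beta\cup\{x\}$ exceptional a \emph{witness}. By \eqref{eq:crowded}, the expected number of witnesses for a given $\beta$ is $w=O(n^{5/6})$. The probability that $u=\lceil n^{0.9}\rceil$ pairwise disjoint witnesses appear is at most $w^u/u!\le e^{-u}$. If we choose one witness for each exceptional $\beta\cup\{x\}$, then each shares a face with at most $(k+1)L$ others. This gives (3).

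Suppose first that $|W_\alpha|>L$ for some $\alpha$. By (1), $|W_\alpha|>\gamma n$ and any $\lfloor\gamma n\rfloor$ edges of $W_\alpha$ cover at least $\gamma n/2$ vertices. So $\alpha$ lies in at least $\gamma n/2$ nodes covered by $W$. The same is true of every non-exceptional $(j-1)$-set covered by $W$. By (3), we can replace the vertices of $\alpha$ one at a time, with at least $\gamma n/3$ choices at each step, so that each new set is covered by $W$ and non-exceptional. Thus $W$ covers $\Omega(n^j)$ nodes.

Now suppose that $|W_\alpha|\le L$ for all $\alpha$. We derive a contradiction to (2). For $j=1$ this is immediate, as $W=W_\emptyset$ is crowded. For $j\ge2$, let $f(B)=|V(B)|-a|B|$, where $V(B)$ is the set of covered vertices. Start with a single face $B=\{\sigma_0\}\subset W$, so that $f(B)=j$. Adding a face with at least $j$ vertices in $V(B)$ does not increase $f$, and adding one with more than $j$ decreases it.

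Suppose some $\sigma\in W\setminus B$ shares a node with a face of $B$. If $|\sigma\cap V(B)|>j$, add $\sigma$. Otherwise choose a $(j-1)$-set $\alpha\subset\sigma$ with $\alpha\not\subset V(B)$. Add all faces $\alpha\cup e$, where $e$ runs over the component of $\sigma\setminus\alpha$ in $W_\alpha$, starting with $\sigma$ and in a connected order. Since this component is crowded, some $e$ has two vertices in earlier edges. In both cases we add at most $L$ faces and $f$ decreases.

After at most $j+1$ rounds, either $f(B)<0$ or no such $\sigma$ remains. In the second case every node covered by $B$ lies in at least $h$ faces of $B$. If $\alpha$ lies in two faces $\sigma,\sigma'$ and $y\in\sigma\setminus\sigma'$, then $\alpha$ lies in more faces than $\alpha\cup\{y\}$. By downward induction, each vertex of $V(B)$ lies in at least $h+j-1$ faces of $B$. So $|V(B)|\le\frac{a+j}{h+j-1}|B|<a|B|$, and again $f(B)<0$. This contradicts (2).
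\end{proof}

\section{Proofs of main results}\label{sec:main}

\subsection{The phase transition}

For $W\subset K([n])$, let $\eta(W)=|W|-\rank W$ be its nullity, and let $W^\circ$ be the union of its circuits. Let $b(W)$ be the number of faces of $W$ that share more than $j$ vertices with another face of $W$. Theorem~\ref{thm:phase} rests on the following deterministic inequality.

\begin{prop}\label{prop:key}
For every $W\subset K([n])$,
\[
\sum_{\text{nodes }\tau}\big(\eta(W)-\eta(W-\tau)\big)-(m-1)\sum_{\sigma\in W}\big(\eta(W)-\eta(W\setminus\{\sigma\})\big)\le\df(W)+m\,b(W).
\]
\end{prop}

\begin{proof}
The second sum equals $|W^\circ|$. Let $t_\tau$ be the number of faces of $W^\circ$ containing $\tau$, and let $b_\tau$ be the number of those counted by $b(W)$. The other $t_\tau-b_\tau$ form a sunflower at $\tau$. Faces outside $W^\circ$ do not affect the nullity of any subset of $W$, so Lemma~\ref{lem:structure}(iii) gives
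\[
\eta(W)-\eta(W-\tau)=t_\tau-\rank(W^\circ\mid W^\circ-\tau)\le t_\tau-\min(t_\tau,d)+b_\tau.
\]
We have $\sum t_\tau=m|W^\circ|$, $\sum\min(t_\tau,d)\ge\nu(W^\circ)$ and $\sum b_\tau\le m\,b(W)$. So the left side of the inequality is at most $\df(W^\circ)+m\,b(W)$, and $\df(W^\circ)\le\df(W)$ by \eqref{eq:hall}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phase}]
Fix $s_0\in(0,1)$. For $s\in[s_0,1]$, retain each node with probability $s$ and select each face with probability $ps^{1-m}$, all independently. Let $Y_s$ be the set of selected faces all of whose nodes are retained. Then $Y_1\sim Y$ and $\EE|Y_s|=s\,pDN/m$.

Seen from a retained node, $Y_s$ converges locally to $T(m,c)$. To see this, first explore the selected faces. At each new node, the number of further faces whose remaining vertices are all new is asymptotically $\Poi(cs^{1-m})$. In a bounded number of steps, any other face is met with probability $O(1/n)$. A child face then survives the deletion of nodes with probability $s^{m-1}$, which restores the mean $c$. Applying Theorem~\ref{thm:lelarge} to disjoint unions of many independent copies of $Y_s$, each on its retained nodes, we get
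\begin{equation}\label{eq:deflimit}
\EE\df(Y_s)=(\delta(c)+o(1))\,sN\qquad\text{for each fixed }s.
\end{equation}
Also, $\EE\,b(Y_s)=O(N/n)$ uniformly in $s\in[s_0,1]$.

Let $\Phi(s)=\EE\,\eta(Y_s)$. If $g$ is a function of independent bits, one of which has mean $x$, then $x\,\partial_x\EE g$ is the expected decrease of $g$ when that bit is set to zero. By the chain rule, $s\Phi'(s)$ is therefore the expectation of the left side of Proposition~\ref{prop:key} for $W=Y_s$. Hence
\[
\Phi(1)\le\Phi(s_0)+\int_{s_0}^1\frac{\EE\df(Y_s)+m\,\EE\,b(Y_s)}{s}\,ds\le\Big(\frac{s_0c}m+\delta(c)+o(1)\Big)N,
\]
by \eqref{eq:deflimit} and dominated convergence. As $s_0$ is arbitrary, $\EE\,\eta(Y)\le(\delta(c)+o(1))N$.

Conversely, \eqref{eq:hall} and Lemma~\ref{lem:structure}(iv) give $\eta(Y)\ge\df(Y)-O(n^{j-1})$. So both $\eta(Y)$ and $\df(Y)$ have mean $(\delta(c)+o(1))N$. Changing one face changes them by at most $1$, so by the Efron--Stein inequality their variances are $O(N)$. This proves (a).

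Next, let $c_1<c_2$, and couple complexes $Y^{(1)}\subset Y^{(2)}$ with parameters tending to $c_1$ and $c_2$. Add the $(c_2-c_1+o(1))N/m$ faces of $Y^{(2)}\setminus Y^{(1)}$ in random order. A step increases $\eta$ exactly when the new face is in the current closure. Given the past, this has probability $o(1)$ plus the current value of $\varphi$, which is non-decreasing. By (a) and Azuma's inequality, a.a.s.
\[
\varphi(Y^{(1)})-o(1)\le m\,\frac{\delta(c_2)-\delta(c_1)}{c_2-c_1}\le\varphi(Y^{(2)})+o(1).
\]
So $\varphi(Y)\to m\delta'(c)$ in probability whenever $\delta'(c)$ exists. With Lemma~\ref{lem:delta}, this proves (c) and the first part of (b).

Finally, let $c<c^*$. For each face $\sigma$,
\[
\PP(\sigma\in Y^\circ)=p\,\PP\big(\sigma\in\cl(Y\setminus\{\sigma\})\big)\le p\,\EE\varphi(Y)=o(p).
\]
Thus $|Y^\circ|=o(N)$ a.a.s. If $(j,d)\ne(k,1)$, Lemma~\ref{lem:small} forces $Y^\circ=\emptyset$.
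\end{proof}

\subsection{The hitting time}

\begin{proof}[Proof of Theorem~\ref{thm:hit}]
By Lemma~\ref{lem:structure}(ii), a complex in which some node lies in fewer than $d$ faces is not spanning.

For the converse, give the faces independent uniform labels in $[0,1]$, and let $Y(p)$ consist of those with label at most $p$. Let $T$ be the first time at which every node lies in $d$ faces. Put
\[
\kappa=\frac1{8j},\qquad p_-=\frac{(1-\kappa)\log N}D,\qquad p_+=\frac{2\log N}D.
\]
A.a.s.\ $p_-\le T\le p_+$. The upper bound follows from Lemma~\ref{lem:sunflower}. The lower bound follows from Chebyshev's inequality for the number of uncovered nodes, which has mean $(1+o(1))N^\kappa$, since two nodes lie in only $O(D/n)$ common faces. Note that at $p=p_-$ the bound of Lemma~\ref{lem:sunflower} is at most $N^{-1+2\kappa}$.

By Lemma~\ref{lem:denseclosure} at $p_-$, a.a.s.\ Lemma~\ref{lem:closed} applies to $X=\cl(Y(T))$, with a deterministic $\varepsilon=o(1)$. Let $Z$ be the resulting set. By part (b) of that lemma it suffices to show that every node is in $Z$.

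Suppose not. Call two nodes adjacent if they lie in a common face of $Y(T)$, and let $S$ be a connected component of the nodes outside $Z$. Call a face \emph{private} if it has exactly one node in $S$. By Lemma~\ref{lem:closed}(a), each $\tau\in S$ lies in $(1-o(1))D$ private faces of $K([n])$. By Lemma~\ref{lem:closed}(c), $Y(T)$ has no $d$-sunflower of private faces at any $\tau\in S$.

If $S=\{\tau\}$, then $\tau$ lies in $d$ faces of $Y(T)$ that do not form a sunflower. So two faces of $Y(p_+)$ through $\tau$ share a further vertex, and the other faces of $Y(p_-)$ contain no $d$-sunflower at $\tau$. The expected number of such nodes is at most
\[
N\cdot O(p_+^2D^2/n)\cdot N^{-1+2\kappa}=o(1).
\]

If $|S|=s\ge2$, then $S$ is connected in $Y(p_+)$. A connected set can be explored breadth-first through fewer than $s$ distinct faces. Record the first node, the number of faces used at each node, these faces, and which of their nodes lie in $S$. This shows that
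\[
\sum_{|S|=s}\PP\big(S\text{ is connected in }Y(p_+)\big)\le N(2^{m+2}p_+D)^s.
\]
For fixed $S$, connectivity does not depend on the private faces, and different nodes have different private faces. So the probability that a set $S$ as above exists is at most
\[
\sum_{s\ge2}N\big(2^{m+2}p_+D\cdot N^{-1+2\kappa}\big)^s=o(1).\qedhere
\]
\end{proof}

\subsection{Volume rigidity}

In this subsection $\M=\M_{k,d}$ with $2\le k\le d-1$. Thus $j=1$, $a=k$, and the nodes are the vertices. A \emph{clique} of $Y$ is a set $Z\subset[n]$ with $K(Z)\subset\cl(Y)$.

Let $g_{\sigma,x}\in\RR^d$ be the gradient of the squared volume of $\sigma$ with respect to $\p(x)$. For $x\in\sigma$ it is a non-zero vector orthogonal to the affine hull of $\p(\sigma\setminus\{x\})$. If $\sigma\ne\sigma'$ both contain $x$, then $g_{\sigma,x}$ and $g_{\sigma',x}$ are not parallel. Indeed, take $z\in\sigma'\setminus\sigma$ and $z'\in\sigma'\setminus\{x,z\}$. The vector $\p(z)-\p(z')$ is orthogonal to $g_{\sigma',x}$. By genericity it is not orthogonal to $g_{\sigma,x}$, which does not depend on $\p(z)$.

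The next proof differentiates a matrix of locally constant rank, a device familiar from Connelly's work on global rigidity \cite{Connelly}.

\begin{prop}\label{prop:pendant}
Let $Z$ be an inclusion-maximal clique of $Y$, with $|Z|\ge d+2$. If $W\subset Y\setminus K(Z)$ is minimally dependent over $K(Z)$, then $W$ is crowded.
\end{prop}

\begin{proof}
By \cite[Theorem 2]{LNPR}, the gradients of the faces in $K(Z)$ span all vectors that are supported on $Z$ and orthogonal to the infinitesimal isometries. So contracting $K(Z)$ amounts to deleting the columns of $Z$ from the matrix of gradients. Let $B$ be the resulting matrix with rows $W$. There is a vector $\omega$ with no zero entries such that $\omega^TB=0$. As the vectors $g_{\sigma,x}$ are non-zero and pairwise non-parallel, each vertex $x\notin Z$ covered by $W$ lies in at least three faces of $W$.

Suppose that some $\sigma\in W$ has $k$ vertices that lie in no other face of $W$. They belong to $Z$, so the remaining vertex $x$ does not. Rotate these $k$ points about $\p(x)$ by $e^{tJ}$, where $J$ is skew-symmetric, and let $B(t)$ be the corresponding matrix. Only one block changes: $g_{\sigma,x}$ becomes $e^{tJ}g_{\sigma,x}$. Since $\p$ is generic, $B(t)$ has constant rank near $t=0$. So every $u\in\ker B$ extends to a smooth curve $u(t)\in\ker B(t)$. Differentiating $\omega^TB(t)u(t)=0$ at $t=0$ gives
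\[
\omega_\sigma\langle Jg_{\sigma,x},u_x\rangle=0.
\]
This holds for every $J$, and also $\langle g_{\sigma,x},u_x\rangle=0$. Hence $u_x=0$ for all $u\in\ker B$. The row space of $B$ then contains every vector supported on $x$, so $Z\cup\{x\}$ is a clique. This contradicts maximality.

Therefore every face of $W$ has a vertex of degree at least $3$ and another of degree at least $2$. The number of covered vertices is
\[
\sum_{\sigma\in W}\sum_{x\in\sigma}\frac1{\deg_W(x)}\le\Big(k-1+\frac12+\frac13\Big)|W|=\Big(k-\frac16\Big)|W|.\qedhere
\]
\end{proof}

Let $Z(Y)$ be a largest clique of $Y$, chosen by a rule that depends only on $\cl(Y)$. When $pD\to c\in(0,\infty)$ we will use the following fact:
\begin{itemize}
\item[$(*)$] adding a fixed number of independent uniform faces to $Y$ changes its distribution by $o(1)$ in total variation.
\end{itemize}
It holds because both complexes are uniform given their size, and $|Y|$ is binomial with variance tending to infinity.

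\begin{prop}\label{prop:clique}
If $pD\to c\in(0,\infty)$, then a.a.s.\ $|\cl(Y)\setminus K(Z(Y))|=o(n^{k+1})$.
\end{prop}

\begin{proof}
We first claim that for fixed $L$ and $\theta>0$, a.a.s.\ there is no set $F$ of at least $\theta\binom n{k+1}$ faces outside $\cl(Y)$ with $\rank(F\mid Y)\le L$. If there is one, add $L$ random faces. While half of $F$ is outside the current closure, each step lowers the rank of $F$ over the current complex with probability at least $\theta/2$. So with probability at least $(\theta/2)^L$, the density $\varphi$ grows by at least $\theta/2$. By $(*)$ the expected growth is $o(1)$, and the claim follows.

Fix $\varepsilon>0$, and let $U$ be the set of vertices lying in at least $\varepsilon D$ faces of $\cl(Y)$. Let $A$ be a union of randomly chosen disjoint $k$-sets, whose number is a large constant depending on $\varepsilon$. Each $x\in U$ forms a face of $\cl(Y)$ with at least $d$ of these $k$-sets, and lies outside $A$, with probability at least $1-\varepsilon$. Fix $A$ so that the set $U'\subset U$ of such vertices satisfies $|U\setminus U'|\le\varepsilon n$.

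By the vertex addition rule, $Y\cup K(A)$ spans $K(U')$. By the claim, a.a.s.\ only $o(n^{k+1})$ faces of $K(U')$ are outside $\cl(Y)$. If $|U'|\ge\varepsilon n$, Lemma~\ref{lem:closed} on the vertex set $U'$ gives a clique missing $o(n)$ vertices of $U'$. Otherwise take the empty clique. In both cases the clique misses at most $2\varepsilon n$ vertices of $U$, so it contains all but $3\varepsilon nD$ faces of $\cl(Y)$. A largest clique contains at least as many.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
Volumes are functions of edge lengths. So the matrix of gradients is the product of a matrix supported on face--edge incidences and the rigidity matrix of the $1$-skeleton \cite{LNPR}. The Cauchy--Binet formula gives $\rank Y\le h_d(Y)$. Clearly $h_d(Y)$ is at most $|Y|$, and at most the right side of \eqref{eq:exact} for any $Z$ with $|Z|\ge d+2$. Moreover, \eqref{eq:exact} forces $Y\cap K(Z)$ to be $k$-volume rigid on $Z$. It therefore suffices to show that a.a.s.\ $Y$ is independent or satisfies \eqref{eq:exact} with $|Z|=\Omega(n)$. Passing to a subsequence, we may assume that $c=pD$ has a limit in $[0,\infty]$. If $c\to0$, then $Y$ is a.a.s.\ independent by Theorem~\ref{thm:phase}(b) and monotonicity.

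\smallskip
\emph{Case 1: $c$ has a positive finite limit.} Write $Z=Z(Y)$. By \eqref{eq:crowded}, a.a.s.\ every crowded subset of $Y$ has $\Omega(n)$ faces. We first show that
\begin{equation}\label{eq:inside}
Y^\circ\subset K(Z)\qquad\text{a.a.s.}
\end{equation}
If $\sigma\in\cl(Y\setminus\{\sigma\})$, then the presence of $\sigma$ in $Y$ affects neither $\cl(Y)$ nor $Z$. By Proposition~\ref{prop:clique},
\[
\EE|Y^\circ\setminus K(Z)|\le p\,\EE|\cl(Y)\setminus K(Z)|=o(n).
\]
So a.a.s.\ $|Y^\circ\setminus K(Z)|=o(n)$. If $|Z|<d+2$, then $Y^\circ=\emptyset$ by Lemma~\ref{lem:small}. Otherwise, if $Y^\circ\setminus K(Z)$ were non-empty, it would be dependent over $K(Z)$. By Proposition~\ref{prop:pendant} it would then contain a crowded set of size $o(n)$. This proves \eqref{eq:inside}.

Let $Y'=Y\cap K(Z)$, and let $\sigma$ be a uniformly random face. By $(*)$, the complex $Y\cup\{\sigma\}$ also satisfies \eqref{eq:inside} a.a.s. If $\sigma\in\cl(Y)\setminus Y$, this complex has the same clique $Z$. A circuit through $\sigma$ then lies in $K(Z)$, so $\sigma\in\cl(Y')$. It follows that a.a.s.\ $|K(Z)\setminus\cl(Y')|=o(n^{k+1})$.

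Suppose that $Y$ is dependent. By \eqref{eq:inside} and Lemma~\ref{lem:small}, $|Z|=\Omega(n)$. Lemma~\ref{lem:closed} on the vertex set $Z$ gives a clique of $Y'$ that misses $o(n)$ vertices of $Z$. Extend it to a maximal clique $Z'$ of $Y'$. By Lemma~\ref{lem:structure}(iii), $Z'\subset Z$. The vertex degrees of $Y$ have bounded second moment, so a.a.s.\ only $o(n)$ faces meet $Z\setminus Z'$. By Proposition~\ref{prop:pendant}, $Y'\setminus K(Z')$ is independent over $K(Z')$. By \eqref{eq:inside}, the faces of $Y\setminus Y'$ lie in no circuit of $Y$. Hence
\[
\rank Y=\rank Y'+|Y\setminus Y'|=\rank K(Z')+|Y\setminus K(Z')|,
\]
which is \eqref{eq:exact} for $Z'$.

\smallskip
\emph{Case 2: $c\to\infty$.} By Lemmas~\ref{lem:closed} and~\ref{lem:denseclosure}, a.a.s.\ there is a maximal clique $Z$ whose complement $S$ has size $s=o(n)$. By the vertex addition rule, no $x\in S$ has a $d$-sunflower in $Y$ whose other vertices all lie in $Z$. By Lemma~\ref{lem:sunflower}, a set of size $s=o(n)$ with this property exists with probability at most $(en/s)^se^{-0.9cs}$. The sum of these bounds over $s\ge ne^{-c/2}$ is $o(1)$, so a.a.s.\ $s<ne^{-c/2}$.

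Since $\rank(Y\mid K(Z))\le ds$, a subset of $Y\setminus K(Z)$ that is minimally dependent over $K(Z)$ has at most $ds+1\le(d+1)ne^{-c/2}$ faces. It is crowded by Proposition~\ref{prop:pendant}. By \eqref{eq:crowded}, the expected number of crowded sets of at most this size is bounded by $\sum_{t\ge1}\big(O(ce^{-c/12})\big)^t=o(1)$. So a.a.s.\ $Y\setminus K(Z)$ is independent over $K(Z)$, and \eqref{eq:exact} holds.
\end{proof}

\section{Discussion}\label{sec:discussion}

Theorem~\ref{thm:volume} does not extend to all complexes, for any $2\le k\le d-1$.

\begin{example}
Let $V_1,\dots,V_k$ be disjoint sets of a large size $t$, and let $o$ be a further vertex. Let $X$ consist of the faces $\{o,v_1,\dots,v_k\}$ with $v_i\in V_i$. Dilating $V_1$ by $\lambda$ and $V_2$ by $1/\lambda$ about $\p(o)$ preserves all their volumes. So $X$ is not $k$-volume rigid.

On the other hand, $K_{t,t}$ is rigid in $\RR^d$ for large $t$ \cite{BR}, and hence so is the graph of edges covered by $X$. For $k\ge3$, each such edge lies in at least $t\ge\binom{k+1}2$ faces, so by Hall's theorem all of them can be matched to distinct faces. For $k=2$, take a basis $E$ of the rigidity matroid of $K_{t,t}$, and match $vw\in E$ to $\{o,v,w\}$. Since $|E|<2dt$, there are $d$ vertices $v\in V_1$ having some $w\in V_2$ with $vw\notin E$. Add these $d$ edges $ov$ to the basis, and match each to the corresponding $\{o,v,w\}$. In both cases $h_d(X)=d(kt+1)-\binom{d+1}2>\rank X$.
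\end{example}

The geometry of volumes entered the proof of \eqref{eq:exact} only through the rank of the complete complex and Proposition~\ref{prop:pendant}. We expect that for a general symmetric matroid the count is off by a bounded amount. That is, the number of remaining degrees of freedom should essentially equal the unused capacity of the nodes.

\begin{conj}
Let $\M$ be a symmetric matroid of type $(j,d)$, and let $Y\sim Y_k(n,p)$ with $pD\to c>c^*$. Then the difference between $\rank K([n])-\rank Y$ and $dN-\nu(Y)$ is bounded in probability.
\end{conj}

\end{document}
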